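\documentclass[12pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite,algorithm,algpseudocode}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\mc}{\mathcal}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}

\begin{document}

\title{Online Coded Caching for Arbitrary Requests:\\ A Square-Root Law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A server reaches $K$ users over one shared link, and each user has a cache
of $M$ files. We ask what rate an online scheme can guarantee on this link
when nothing is assumed about the requests. The benchmark is the
clairvoyant optimum, which knows all future requests and may use any code.
If this optimum has long-term average rate $r\geq1/K$, we prove that the
best online guarantee with caches of the same size is $\sqrt{Kr}$, up to a
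factor polylogarithmic in $K$. If the online caches are at least three
times as large, we determine the best guarantee to within an absolute
constant for all values of the parameters. The proposed schemes need no
knowledge of $r$, and the converse holds for all online codes, linear or
not. Coding is essential: for constant $r$ and large caches, every uncoded
online scheme can be forced to a rate of order $K$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Video accounts for much of the traffic in today's networks, and caches
near the users are a standard means of reducing it. A deployed cache works
\emph{online}: it must decide what to keep before it learns what will be
requested next. This paper determines how much that ignorance costs when
several caches are fed by the same link.

For a single cache, the answer is classical. Belady~\cite{belady} found the
best policy when the future is known. Sleator and Tarjan~\cite{st} compared
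online policies to this \emph{clairvoyant} optimum on arbitrary request
sequences, and showed that the least-recently used (LRU) policy comes
within a factor of two if it is given twice the memory. With equal memory,
randomized marking comes within a factor logarithmic in the cache
size~\cite{fiat}. Extensions to networks of caches, such as~\cite{abf},
charge separately for each transfer.

On a shared link, every cache hears every transmission, and coded
multicasting can reduce the load by a factor that grows with the number of
users~\cite{mn1,mn2}. Pedarsani, Maddah-Ali, and Niesen~\cite{pmn} brought
this gain to the online setting. For uniform requests from a set of popular
files that evolves as a Markov chain, they found the optimal rate up to
constant multiplicative and additive gaps. Later work extends this model to
shared caches~\cite{peter}. As noted in~\cite{pmn}, the offline benchmark
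used there knows the popular files but not the future requests. Arbitrary
requests are treated by Nayak, Reddy, and Karamchandani~\cite{nayak}, who
obtain sublinear regret against the best \emph{fixed} placement in a
restricted class. To our knowledge, the Sleator--Tarjan theorem has had no
counterpart in coded caching. One obstacle is that the clairvoyant optimum
is itself unknown: for given caches, even a single time slot poses an index
coding problem~\cite{index}.

In this paper, we provide such a counterpart. We consider all request
sequences that some clairvoyant scheme, with any code, can serve at
long-term average rate $r$. For $r\geq1/K$, the smallest rate that an online
scheme can guarantee on these sequences is $\sqrt{Kr}$ up to a
polylogarithmic factor. This is the geometric mean of the clairvoyant rate
and the rate $K$ of a system without caches. With three times the memory,
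the polylogarithmic factor becomes a constant.

The proposed schemes split each cache into a private part and a share of a
common pool. The pool descends from the coded least-recently sent (LRS)
algorithm of~\cite{pmn}. The new element is the rule for moving files
between the two parts. It keeps the overlap between the private parts
small, and this allows us to bound the load of every clairvoyant code from
below by an entropy inequality.

Section~\ref{sec:background} reviews coded delivery, and
Section~\ref{sec:problem} defines the problem. Section~\ref{sec:main} states
the results, which are proved in Sections~\ref{sec:proof1}
and~\ref{sec:proof2} and in the appendices.

\section{Background on Coded Caching}
\label{sec:background}

We use a deterministic form of the decentralized scheme of~\cite{mn2}. Fix
an integer $Q$, and split every file into $Q^K$ equal packets indexed by
$a\in\{1,\dots,Q\}^K$. For $q\in\{1/Q,2/Q,\dots,1\}$, the \emph{$q$-share}
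of user $k$ consists of the packets with $a_k\leq qQ$. A user can lower $q$
by discarding packets.

\begin{lemma}[\cite{mn2}]
\label{lem:delivery}
Suppose each user in a set $\mc U$ stores its $q$-share of every file in a
set $\mc P$ and requests one file of $\mc P$. These requests can be served
with a message whose size is at most $(1-q)/q$ files.
\end{lemma}

\begin{IEEEproof}
For $\mc S\subseteq\mc U$, let $V_{\mc S}(k)$ consist of the packets of the
file requested by user $k$ that, among the users in $\mc U$, are stored by
exactly those in $\mc S$. For every nonempty $\mc S\subseteq\mc U$, send
$\bigoplus_{k\in\mc S}V_{\mc S\setminus\{k\}}(k)$. Each user in $\mc S$
knows all terms but its own. This sum has size
$q^{|\mc S|-1}(1-q)^{|\mc U|-|\mc S|+1}$, and these sizes add up to
$\frac{1-q}{q}\bigl(1-(1-q)^{|\mc U|}\bigr)$.
\end{IEEEproof}

We say that a user stores the \emph{pool} $\mc P$ \emph{with memory $b$} if
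it stores its $q$-share of each file of $\mc P$, with
$q=\min\{1,b/|\mc P|\}$. By Lemma~\ref{lem:delivery}, one round of requests
to the pool costs nothing if $|\mc P|\leq b$, and costs at most $|\mc P|/b$
otherwise, however many users take part. A file that is sent in full can be
added to the pool at no further cost, since every user overhears its share.

\section{Problem Setting}
\label{sec:problem}

The server holds independent files $W_1,W_2,\dots$, each uniform on $F$
bits. In time slot $t=1,2,\dots$, user $k\in\{1,\dots,K\}$ either requests a
file $d_t(k)$ or is idle. The request sequence $d$ is arbitrary and is fixed
before any randomness of the scheme is drawn.

In a scheme with integer cache size $M\geq1$, user $k$ enters slot $t$ with
cache content $Z_t(k)$ of $MF$ bits. The server sends a message $X_t$ of
$R_tF$ bits to all users. From $Z_t(k)$ and $X_t$, user $k$ must recover its
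requested file exactly and compute $Z_{t+1}(k)$. Thus, after the initial
contents $Z_1(k)$, everything that enters a cache is paid for on the link.
The scheme chooses $F$. Its maps are arbitrary and may depend on a common
random seed $U$, independent of the files. They may also depend on the
requests, in one of two ways.
\begin{itemize}
\item In an \emph{online} scheme, the maps of slot $t$ depend only on
$d_1,\dots,d_t$, and the initial contents do not depend on the requests.
\item In a \emph{clairvoyant} scheme, all maps and the initial contents may
depend on the entire sequence $d$.
\end{itemize}
The length $R_t$ is determined by $U$ and the available requests. The
long-term average rate of a scheme on $d$ is
\[
  \bar R=\limsup_{T\to\infty}\frac1T\sum_{t=1}^T\E(R_t).
\]

Let $r(d)$ be the infimum of $\bar R$ over clairvoyant schemes with cache
size $M$. Clearly, $r(d)\leq K$. For $0<r\leq K$ and an integer $M'\geq M$,
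define
\[
  \bar R^\star(r,M')=\inf\ \sup_{d:\,r(d)\leq r}\bar R,
\]
where the infimum is over online schemes with cache size $M'$. Define
$\bar R^\star_{\mathrm u}(r,M')$ in the same way for \emph{uncoded} online
schemes, whose caches and messages consist of plain bits of the files.
Throughout, we write
\[
  \beta=M'/M,\qquad x=Kr/\beta.
\]

\begin{example}[\emph{Periodic Broadcast}]
\label{eg:periodic}
Suppose all requests come from a set of $N$ files, and time is divided into
periods of $P$ slots in which each user makes at most $M$ requests. A
clairvoyant server can send all $N$ files at the start of each period, as
in a broadcast disk~\cite{disks}. Each user keeps the files it is going to
request. Hence $r(d)\leq N/P$.
\end{example}

\section{Main Results}
\label{sec:main}

Section~\ref{sec:algo} presents an online algorithm for $M'\geq3M$, which
already contains the main idea. Section~\ref{sec:theory} states the
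performance guarantees and the matching converses.

\subsection{A Two-Part Coded Caching Algorithm}
\label{sec:algo}

Each user $k$ stores in full the files in a private list $\mc L_k$ of length
at most $2M-1$. It uses the remaining memory $B=M'-2M+1$ to store a common
pool $\mc P$. The lists and the pool start empty, and a counter starts at
zero.

\begin{algorithm}[htbp]
\caption{Operation in slot $t$.}
\label{alg:1}
\begin{algorithmic}[1]
\Procedure{Delivery}{}
  \State $\mc P_0\gets\mc P$, \ $\mc U\gets\emptyset$
  \For{each user $k$, in order, that requests a file $f\notin\mc L_k$}
    \If{$f\in\mc P_0$}
      \State add $k$ to $\mc U$
    \ElsIf{$f\notin\mc P$} \Comment{a \emph{miss} of user $k$}
      \State send $W_f$ in full, and add $f$ to $\mc P$ and to $\mc L_k$
    \EndIf
  \EndFor
  \State serve the users in $\mc U$ as in Lemma~\ref{lem:delivery}
\EndProcedure
\Procedure{Cache Update}{}
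  \State trim each list $\mc L_k$ to its $2M-1$ latest entries
  \State if $|\mc P_0|>B$, increase the counter by one
  \State if the counter equals $B$, empty $\mc P$ and reset the counter
  \State user $k$ keeps the files in $\mc L_k$ and the pool $\mc P$ with memory $B$
\EndProcedure
\end{algorithmic}
\end{algorithm}

A user whose file entered the pool earlier in the same slot reads it off
the link. The pool never exceeds $B+K+BK$ files, so only finitely many
shares occur, and a suitable $Q$ exists.

Call the time between two resets an \emph{epoch}. Two features of
Algorithm~\ref{alg:1} matter. First, the coded messages of an epoch are sent
in at most $B$ slots, each at rate at most $|\mc P|/B$. They therefore cost
no more than the misses of that epoch, and
\begin{equation}
\label{eq:twice}
  \sum_{t=1}^TR_t\leq 2\cdot(\text{number of misses in slots }1,\dots,T).
\end{equation}
Second, a file is missed at most once per epoch, by all users together.
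Different users thus miss largely different files, and many misses certify
that every clairvoyant scheme has a large load.

\begin{example}[\emph{Private and Common Demands}]
Suppose each user cycles through $M$ files that nobody else requests. A
scheme that caches the same files at all users, such as coded LRS, then
spends almost all of each cache on files its owner never wants.
Algorithm~\ref{alg:1} has rate zero, because these files settle in the
private lists.

Suppose instead that the requests follow the Markov model of~\cite{pmn},
with $N$ popular files and arrival probability $p$. An epoch has at most $N$
misses plus one per arrival, and it lasts at least $B\geq M'/3$ slots.
By~\eqref{eq:twice}, the rate is at most $6N/M'+2p$. The algorithm thus
attains the $N/M'$ scaling of coded LRS without being told $N$.
\end{example}

\subsection{Theoretical Results}
\label{sec:theory}

Our main result concerns online and clairvoyant caches of the same size.

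\begin{theorem}
\label{thm:equal}
For all $K,M\geq1$ and $0<r\leq K$,
\[
  \frac18\min\bigl\{Kr,\sqrt{Kr}\bigr\}
  \leq\bar R^\star(r,M)\leq
  \min\Bigl\{2(1+\ln M)Kr,\ 25\sqrt{Kr}\,\log_2^3\frac{64K}{r}\Bigr\}.
\]
\end{theorem}

For $r\geq1/K$, the two bounds differ by a factor of $O(\log^3 2K)$,
regardless of $M$ and of the number of files. For $r<1/K$, they differ by a
factor of $O(\log 2M)$. The square-root upper bound is achieved by a nested
version of Algorithm~\ref{alg:1}, which adapts the memory given to the pool
to each user and to each time scale. For any $r_0>0$, a single such scheme
achieves this bound for all $r\geq r_0$. Lemma~\ref{lem:horizon} below gives
its guarantee over a finite horizon.

With more online memory, the logarithms disappear, and the dependence on
the extra memory is tight as well.

\begin{theorem}
\label{thm:larger}
For $M'\geq3M$ and $0<r\leq K$,
\[
  \frac19\bigl(r+\min\{x,\sqrt x\}\bigr)
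  \leq\bar R^\star(r,M')\leq 8r+96\min\{x,\sqrt x\}.
\]
Algorithm~\ref{alg:1} achieves the upper bound for all $r$ simultaneously.
\end{theorem}

The square root has a simple origin. Suppose that in each slot only $s$
users are active, and that they draw from about $sM$ files. Not knowing who
will want what, an online scheme pays about $s$ per slot. The clairvoyant
scheme of Example~\ref{eg:periodic} sends these files once every $KM/s$
slots, for a rate of $r\approx s^2/K$. The theorems show that no request
sequence and no clairvoyant code can make the gap substantially larger.

Without coding, the gap is much larger.

\begin{theorem}
\label{thm:uncoded}
For $M'\geq\max\{M,K/2\}$ and $0<r\leq K$,
\[
  \bar R^\star_{\mathrm u}(r,M')\geq\min\{K/2,\ x/16\}.
\]
\end{theorem}

For example, take $r=1$ and $M'=3M\geq K/2$. The best online guarantee is
then $\Theta(K)$ without coding and $\Theta(\sqrt K)$ with coding.

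We have not optimized the constants, and we do not know whether the
logarithmic factor multiplying $\sqrt{Kr}$ in Theorem~\ref{thm:equal} is
needed. As in~\cite{pmn}, the schemes use very large files.

\section{Proof of Theorem~\ref{thm:equal}}
\label{sec:proof1}

Section~\ref{sec:entropy} bounds the load of an arbitrary clairvoyant
scheme. Section~\ref{sec:upper} uses this to prove the upper bound, and
Section~\ref{sec:lower} proves the lower bound.

\subsection{The Load of a Clairvoyant Scheme}
\label{sec:entropy}

Fix a request sequence and any clairvoyant scheme with cache size $M$. For
an interval $J$ of slots, let $\OPT(J)=\sum_{t\in J}\E(R_t)$ be the load of
this scheme, and let $\OPT_T=\OPT(\{1,\dots,T\})$. The next lemma combines a
cut-set bound with the argument behind Shearer's inequality~\cite{shearer}.

\begin{lemma}
\label{lem:entropy}
Let $\mc F_1,\dots,\mc F_n$ be sets of files such that, for each $a$, some
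one user requests all files of $\mc F_a$ during $J$. If no file lies in more
than $\theta$ of these sets, then
\[
  \sum_{a=1}^n\bigl(|\mc F_a|-M\bigr)\leq\theta\cdot\OPT(J).
\]
\end{lemma}

\begin{IEEEproof}
All entropies are conditioned on $U$. Let $X$ be the collection of messages
sent during $J$, so that $H(X)\leq F\cdot\OPT(J)$. Let $Z$ be the cache
content, at the start of $J$, of the user that requests $\mc F_a$. The later
cache contents of this user during $J$ are functions of $(Z,X)$, and hence
so is $W_{\mc F_a}$. Therefore,
\[
  |\mc F_a|F=I(W_{\mc F_a};X,Z)\leq I(W_{\mc F_a};X)+MF.
\]
Put $y_f=I(W_f;X\mid W_1,\dots,W_{f-1})$. By the chain rule,
$\sum_fy_f\leq H(X)$. Since the files are independent, conditioning on
fewer of them can only decrease the information that $X$ carries about
$W_f$. The chain rule thus also gives
$I(W_{\mc F_a};X)\leq\sum_{f\in\mc F_a}y_f$. Summing over $a$ counts each
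$y_f$ at most $\theta$ times.
\end{IEEEproof}

\subsection{Upper Bound in Theorem~\ref{thm:equal}}
\label{sec:upper}

The first term of the upper bound is obtained by letting each user run the
marking algorithm of~\cite{fiat} on its own. Split a user's requests into
maximal phases with $M$ distinct files. Let $c_i$ be the number of files
requested in phase $i$ but not in phase $i-1$. It is shown in~\cite{fiat}
that marking has at most $(1+\ln M)c_i$ expected misses in phase $i\geq2$.
By Lemma~\ref{lem:entropy} with $\theta=1$, the clairvoyant load during
phases $i-1$ and $i$ is at least $c_i$. Hence $\sum_ic_i\leq2\,\OPT_T$ for
each user, which gives the rate $2(1+\ln M)Kr$.

We now construct the scheme that achieves the second term. There is no
spare memory for a pool, so a user has to take it from its private files.
A user that needs nearly all of these files over a short time can afford
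only a small pool. We therefore keep one pool for each time scale, and move
a user to shorter scales as its cache fills up.

\emph{Windows.} Fix an integer $h_{\max}\geq3$, and let
$\Lambda=\lceil M/2\rceil$. Time is divided into \emph{runs}. Each run
starts with empty caches and has a \emph{depth} $h$ with
$3\leq h\leq h_{\max}$. The $2^h\Lambda$ slots following the start of the
run form the \emph{root} window, of level $h$. A window of level $i\geq1$
has $2^i\Lambda$ slots and is the parent of its two halves, which have level
$i-1$. For a window $J$ of level $i$, put
\[
  b(J)=2^{i-h}\Lambda,\qquad c(J)=\max\bigl\{0,\,M-\lfloor2b(J)\rfloor\bigr\}.
\]
The values $b(J)$ over any one level add up to $\Lambda$, and
\begin{equation}
\label{eq:c}
  M-2b(J)\leq c(J)\leq M.
\end{equation}
The root has $c(J)=0$. At level zero, $c(J)\geq\Lambda$. This is immediate
for $M=1$, and otherwise follows from $M\geq3\Lambda/2$ and
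$2b(J)\leq\Lambda/4$.

\emph{State.} Each window $J$ has a pool $\mc P(J)$ and, for each user $k$,
a \emph{core} $\mc C_k(J)$ and a set $\mc N_k(J)$ of missed files. All of
these start empty. Write $\mc S_k(J)=\mc C_k(J)\cup\mc N_k(J)$, and call $J$
\emph{full} for user $k$ if $|\mc C_k(J)|=c(J)$.

The \emph{active} window of user $k$ in slot $t$ is the largest window that
contains $t$ and is not full for $k$ at the start of the slot. Its parent is
the user's \emph{host}. Both exist. Indeed, the root is always full, and the
level-zero window is not, because the rules below add at most one file per
slot to a core.

\emph{Cache contents.} Let user $k$ have active window $J$ and host $H$. The
rules below ensure that $\mc C_k(J)\subseteq\mc S_k(H)$. Put
\[
  u=|\mc S_k(H)|-|\mc C_k(J)|,\qquad
  D=\max\bigl\{0,\,|\mc S_k(H)|-M+b(J)\bigr\}.
\]
At the start of the slot, the user stores
\begin{itemize}
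\item the pool $\mc P(H)$ with memory $b(J)$,
\item the files of $\mc C_k(J)$ in full, and
\item the first $(1-D/u)F$ bits of each of the other $u$ files of
$\mc S_k(H)$.
\end{itemize}
Since $J$ is not full, $|\mc C_k(J)|\leq M-\lfloor2b(J)\rfloor-1<M-2b(J)$.
It follows that
\begin{equation}
\label{eq:u}
  u>D+b(J)\qquad\text{whenever }D>0.
\end{equation}
The last two items, which we call the \emph{private part}, are thus well
defined and occupy memory $\min\{|\mc S_k(H)|,\,M-b(J)\}$. The total is at
most $M$.

\emph{Delivery.} The users are processed in order. A request of user $k$ for
a file $f$ is handled as follows.
\begin{enumerate}
\item If $f\in\mc S_k(H)$, the server sends the bits of $f$ missing from the
private part, and $f$ is added to $\mc C_k(J)$ if it is not yet there.
\item Otherwise, if $f\in\mc P(H)$, the request is served by
Lemma~\ref{lem:delivery}, together with the other such requests of users
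with host $H$. If $f$ entered $\mc P(H)$ in this slot, the user reads it off
the link instead.
\item Otherwise, the request is a \emph{miss}. The server sends $f$ in full,
and $f$ is added to $\mc N_k(H)$ and to $\mc C_k(J)$. If $f$ now lies in
$\mc N_{k'}(H)$ for $2^h$ users $k'$, it is added to $\mc P(H)$.
\end{enumerate}
Finally, the server sends in plain any bits that a user lacks of its cache
content for the next slot. We call these the \emph{set-up} bits.

\emph{Choice of depth.} A run is \emph{aborted} at the end of the first slot
in which its total number of misses exceeds $4hK\Lambda$. If this has not
happened by the end of the root window, the run is \emph{completed}. The
first run has depth $3$. The next depth is $\max\{h-1,3\}$ after an aborted
run and $\min\{h+1,h_{\max}\}$ after a completed one.

This scheme is online and deterministic. A run has at most $(4h+1)K\Lambda$
misses, so only finitely many rational fractions of files occur, and
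suitable $Q$ and $F$ exist.

For the analysis, fix a run and let all sets take their values at the end
of the run. Let $n(H)=\sum_k|\mc N_k(H)|$, and let $n=\sum_Hn(H)$ be the
number of misses. We first compare $n$ to the clairvoyant load.

\begin{lemma}
\label{lem:misses}
A run of depth $h$ satisfies
$n\leq h^22^h\,\OPT(\mathrm{run})+2hK\Lambda$.
\end{lemma}

\begin{IEEEproof}
A user misses a file at most once with a given host $G$, and nobody with
host $G$ misses it after it has entered $\mc P(G)$. Hence each file lies in
at most $2^h$ of the sets $\mc N_1(G),\dots,\mc N_K(G)$.

Let $H$ be a window of level at least one. The core of a window is contained
in the set $\mc S_k$ of its parent, and the core of the root is empty. By
induction,
\[
  \mc S_k(H)\subseteq\bigcup_{G\supseteq H}\mc N_k(G),
\]
where the union is over at most $h$ windows. So each file lies in at most
$h2^h$ of the sets $\mc S_1(H),\dots,\mc S_K(H)$. Moreover, user $k$ requests
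every file of $\mc S_k(H)$ during $H$.

If $\mc N_k(H)$ is nonempty, then $H$ is full for $k$, and by~\eqref{eq:c},
\[
  |\mc S_k(H)|-M=c(H)+|\mc N_k(H)|-M\geq|\mc N_k(H)|-2b(H).
\]
Apply Lemma~\ref{lem:entropy} to these users and to the slots of $H$ that
belong to the run. We obtain
\[
  n(H)\leq h2^h\,\OPT(H\cap\mathrm{run})+2Kb(H).
\]
Summing over the windows of each of the $h$ levels proves the lemma.
\end{IEEEproof}

The next lemma, proved in Appendix~\ref{app:load}, shows that the misses
control all other transmissions.

\begin{lemma}
\label{lem:load}
The load $\sum_tR_t$ of a run of depth $h$ is at most
$(2h+7)n+h(h+4)K\Lambda$.
\end{lemma}

Since $n\leq(4h+1)K\Lambda$ and $h\geq3$, the load of a run is at most
$(9h^2+34h+7)K\Lambda$, and hence at most
\[
  w(h)=22h^2K\Lambda.
\]
An aborted run has $n>4hK\Lambda$, so that
$\OPT(\mathrm{run})>2K\Lambda/(h2^h)$ by Lemma~\ref{lem:misses}. A completed
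run lasts $2^h\Lambda$ slots. Therefore,
\begin{align}
  w(h)&\leq11h^32^h\,\OPT(\mathrm{run})
    &&\text{for an aborted run,}\label{eq:abort}\\
  w(h)&=22h^22^{-h}K\cdot(\text{length of the run})
    &&\text{for a completed run.}\label{eq:complete}
\end{align}
The first bound is good for small depths and the second for large depths.
Appendix~\ref{app:horizon} shows that the rule for changing the depth
balances the two.

\begin{lemma}
\label{lem:horizon}
For every request sequence, every clairvoyant scheme, every $T$, and every
$\kappa\in\{3,\dots,h_{\max}\}$, the online scheme satisfies
\[
  \sum_{t=1}^TR_t\leq
  22\kappa^32^\kappa\,\OPT_T+66\kappa^22^{-\kappa}KT+15\kappa^3KM.
\]
\end{lemma}

If $r(d)\leq r$, Lemma~\ref{lem:horizon} gives
$\bar R\leq22\kappa^32^\kappa r+66\kappa^22^{-\kappa}K$. Choose
$\kappa=\max\{3,\lceil\frac12\log_2(K/r)\rceil\}$ and any
$h_{\max}\geq\kappa$. Then $\sqrt{K/r}\leq2^\kappa\leq8\sqrt{K/r}$, and in
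particular $\kappa\leq\frac12\log_2(64K/r)$. Consequently,
\[
  \bar R\leq(176\kappa^3+66\kappa^2)\sqrt{Kr}
  \leq198\kappa^3\sqrt{Kr}
  \leq25\sqrt{Kr}\,\log_2^3\frac{64K}{r},
\]
which completes the proof of the upper bound.\hfill\IEEEQED

\subsection{Lower Bound in Theorem~\ref{thm:equal}}
\label{sec:lower}

We show that, for every $M'\geq M$,
\begin{equation}
\label{eq:lower}
  \bar R^\star(r,M')\geq\tfrac18\min\{x,\sqrt x\}.
\end{equation}
The case $M'=M$ is the lower bound of the theorem. Fix an online scheme, and
set
\[
  s=\max\{1,\lfloor\sqrt x/2\rfloor\},\quad
  g=\lfloor K/s\rfloor,\quad
  N=2sM',\quad
  P=\max\{gM,\lceil N/r\rceil\}.
\]
Since $x\leq K^2$, we have $s\leq K$ and $g\geq K/(2s)$. Form $g$ disjoint
groups of $s$ users. In each period of $P$ slots, the groups take turns in
being active for $M$ slots each, and all other users are idle. All requests
are for the first $N$ files. By Example~\ref{eg:periodic}, every such
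sequence has $r(d)\leq N/P\leq r$.

We choose the requests slot by slot, using an averaging argument familiar
from converses for static coded caching (see, e.g.,~\cite{yma}). Split the
$N$ files into $2M'$ blocks of $s$ files. Suppose the requests before slot
$t$ have been fixed, and let $Z$ be the cache contents of the group that is
active in slot $t$. Since the scheme is online, $Z$ does not depend on
$d_t$. The blocks are independent, so
\[
  \sum_{\text{blocks }\mc B}I(W_{\mc B};Z\mid U)\leq H(Z\mid U)\leq sM'F.
\]
Some block $\mc B$ therefore has $I(W_{\mc B};Z\mid U)\leq sF/2$. Let the
active users request the $s$ files of this block. They recover $W_{\mc B}$
from $(Z,X_t)$, and hence
\[
  \E(R_t)F\geq H(X_t\mid U)\geq H(W_{\mc B}\mid Z,U)\geq sF/2.
\]
The resulting sequence does not depend on the value of $U$, and on it
$\bar R\geq(s/2)\,gM/P$.

If $x\geq4$, then $N/(gM)\leq4\beta s^2/K\leq r$. Hence $P=gM$ and
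$\bar R\geq s/2\geq\sqrt x/8$. If $x<4$, then $s=1$, $g=K$, and
$N/r=2KM/x>1/2$. Hence $P\leq4KM/x$ and $\bar R\geq x/8$. This
proves~\eqref{eq:lower}.\hfill\IEEEQED

\section{Proofs of Theorems~\ref{thm:larger} and~\ref{thm:uncoded}}
\label{sec:proof2}

\subsection{Upper Bound in Theorem~\ref{thm:larger}}

Suppose Algorithm~\ref{alg:1} has $m$ misses and completes $E$ epochs in the
first $T$ slots. A completed epoch has at least $B$ slots and more than $B$
misses. Thus $E\leq\min\{T,m\}/B$.

In the spirit of~\cite{st}, divide the misses of each user into consecutive
\emph{segments} of $2M$ misses, discarding an incomplete last segment. The
files of a segment are distinct, because the private list holds the user's
previous $2M-1$ missed files. If there are $\Pi$ segments in total, then
$m\leq2M\Pi+2MK$.

Fix an integer $\ell\geq1$. Cut time at the end of every $\ell$th epoch,
choosing the offset so that there are at most $E/\ell$ cuts. Each cut splits
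at most one segment per user, so at least $\Pi-KE/\ell$ segments remain
intact. Each resulting interval meets at most $\ell$ epochs, and a file is
missed at most once per epoch. Within an interval, each file thus lies in at
most $\ell$ intact segments. Applying Lemma~\ref{lem:entropy} to every
interval and summing gives $M(\Pi-KE/\ell)\leq\ell\,\OPT_T$. With
$B\geq M'/3$, we conclude that
\[
  m\leq2\ell\,\OPT_T+\frac{6K}{\beta\ell}\min\{T,m\}+2MK.
\]

Let $\bar m=\limsup_T m/T$, which is at most $K$. If $r(d)\leq r$, then
\[
  \bar m\leq2\ell r+\frac{6K}{\beta\ell}\min\{1,\bar m\}
  \qquad\text{for every }\ell\geq1.
\]
The choice $\ell=\lceil12K/\beta\rceil$ gives $\bar m\leq4\ell r\leq4r+48x$.
The choice $\ell=\lceil\sqrt{3K/(\beta r)}\,\rceil$ gives
$\bar m\leq2r+4\sqrt{3x}$. Since $\bar R\leq2\bar m$ by~\eqref{eq:twice}, the
upper bound follows.\hfill\IEEEQED

\subsection{Lower Bound in Theorem~\ref{thm:larger}}

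Consider a sequence that never repeats a file and has made
$\lfloor rT\rfloor$ requests by the end of slot $T$, for every $T$. It has
$r(d)\leq r$. The initial caches and the first $T$ messages determine all of
these files, so any online scheme has load at least
$\lfloor rT\rfloor-KM'$. Hence $\bar R^\star(r,M')\geq r$. Adding this to
eight times~\eqref{eq:lower} gives the claim.\hfill\IEEEQED

\subsection{Proof of Theorem~\ref{thm:uncoded}}

For $x<4$, the claim follows from~\eqref{eq:lower}. For $x\geq4$, use the
schedule of Section~\ref{sec:lower} with
\[
  s=\min\{K,\lfloor x/4\rfloor\},\quad
  g=\lfloor K/s\rfloor,\quad N=2M'\geq s,\quad P=gM.
\]
Then $r(d)\leq N/P\leq4\beta s/K\leq r$.

In a given slot, assign $s$ distinct files to the $s$ active users, and
consider the $N$ cyclic shifts of this assignment. Each user lacks at least
half of the bits of the $N$ files. For some shift, the expected number of
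requested bits missing from the requesting caches is therefore at least
$sF/2$. These bits are all different, and an uncoded scheme must send each
of them. Choosing such a shift in every slot gives
$\bar R\geq s/2\geq\min\{K/2,x/16\}$.\hfill\IEEEQED

\appendices

\section{Proof of Lemma~\ref{lem:load}}
\label{app:load}

A full window stays full. Hence the slots in which a window $J$ is active
for user $k$ form an interval, possibly empty, at the start of which
$\mc C_k(J)$ is empty. We call this an \emph{active period}. We bound the
four kinds of transmissions in turn.

\emph{Misses.} These cost $n$.

\emph{Coded messages.} A host $H$ has at most $2^hb(H)$ slots, and its users
store its pool with memory $b(H)/2$. Each slot costs at most
$2|\mc P(H)|/b(H)$, and $|\mc P(H)|\leq n(H)/2^h$. The cost is thus at most
$2n(H)$ for this host, and at most $2n$ in total.

\emph{Requests under rule 1.} Consider an active period of $J$ with host
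$H$. During this period, $u$ never increases and $D$ never decreases.
By~\eqref{eq:c}, we always have $D\leq|\mc N_k(H)|+b(J)$.

A request with positive cost costs $D/u$, adds a file to the core, and
lowers $u$ by one. There are at most $M$ such requests. By~\eqref{eq:u},
their values of $u$ are distinct integers greater than $b(J)$. Since
$b(J)\geq2^{-h-1}M$ and $h\geq3$, the harmonic sum familiar
from~\cite{fiat} satisfies
\[
  \sum\frac1u\leq1+\ln\Bigl(1+\frac{M}{b(J)}\Bigr)
  \leq1+\ln(1+2^{h+1})\leq h+1.
\]
The period thus costs at most $(h+1)\bigl(|\mc N_k(H)|+b(J)\bigr)$. Each host
has two halves, and $J$ ranges over $h$ levels. The total is at most
$(h+1)(2n+hK\Lambda)$.

\emph{Set-up bits.} None are needed within an active period. Indeed, $D/u$
never decreases, pool shares only shrink, a new core file has just been
decoded by the user, and a new pool file has just been sent in full.

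Now suppose that an active period of $J$, with host $H$, begins in slot $t$.
The user's share of $\mc P(H)$ costs at most $b(J)$, for a total of at most
$hK\Lambda$ over all periods. For the private part, there are three cases.
\begin{enumerate}
\item If $H$ begins in slot $t$, then $\mc S_k(H)$ is empty, and nothing is
needed.
\item If $H$ became full during slot $t-1$, then it was active in that slot
and $\mc S_k(H)=\mc C_k(H)$. The user has all of these files in full at the
end of slot $t-1$, and again nothing is needed.
\item Otherwise, $H$ was full at the start of slot $t-1$. Then $J$ does not
contain $t-1$, since it would already have been active. So $J$ is the second
half of $H$.
\end{enumerate}
In the third case, let $H'\subseteq H$ be the user's host in slot $t-1$.
By~\eqref{eq:c}, the private part in that slot had size
\[
  \min\{|\mc S_k(H')|,\,M-b(H')/2\}\geq M-2b(H')\geq M-2b(H).
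\]
It consisted of bits of files in
\[
  \mc S_k(H')\subseteq
  \mc S_k(H)\cup\bigcup_{H'\subseteq G\subsetneq H}\mc N_k(G).
\]
Since $|\mc S_k(H)|\leq M+|\mc N_k(H)|$, the bits of $\mc S_k(H)$ that the
user lacks have total size at most
\[
  |\mc N_k(H)|+2b(H)+\sum_{H'\subseteq G\subsetneq H}|\mc N_k(G)|.
\]
Every window $G$ in this sum ends at the midpoint of $H$, and different
windows have different midpoints. So each $G$ appears for at most one $H$.
Summing over users and hosts gives at most $2n+2hK\Lambda$.

Adding all contributions yields
\[
  n+2n+(h+1)(2n+hK\Lambda)+hK\Lambda+(2n+2hK\Lambda)
  =(2h+7)n+h(h+4)K\Lambda.
\]

\section{Proof of Lemma~\ref{lem:horizon}}
\label{app:horizon}

Consider the runs that have ended by slot $T$, together with at most one
unfinished run. A run of depth $h$ has load at most $w(h)$.

For $3\leq h<h_{\max}$, the depth moves from $h$ to $h+1$ exactly after a
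completed run of depth $h$, and back exactly after an aborted run of depth
$h+1$. These two moves alternate, beginning with a move up. This has two
consequences.
\begin{itemize}
\item[(a)] The aborted and unfinished runs of depth $h+1$ can be matched to
distinct completed runs of depth $h$.
\item[(b)] All but at most one of the completed runs of depth $h$ can be
matched to distinct aborted runs of depth $h+1$.
\end{itemize}
Put
\[
  A_1=11\kappa^32^\kappa\,\OPT_T,\qquad
  A_2=22\kappa^22^{-\kappa}KT,\qquad
  A_3=\tfrac{22}{3}\kappa^3K\Lambda.
\]
We sum $w(h)$ over five classes of runs.
\begin{enumerate}
\item Aborted runs of depth at most $\kappa$ contribute at most $A_1$,
by~\eqref{eq:abort}.
\item Completed runs of depth less than $\kappa$ contribute at most
$A_1+\sum_{h<\kappa}w(h)\leq A_1+A_3$, by (b) and the first class.
\item Completed runs of depth at least $\kappa$ contribute at most $A_2$,
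by~\eqref{eq:complete} and because $h^22^{-h}$ is decreasing for $h\geq3$.
\item Aborted and unfinished runs of depth greater than $\kappa$ contribute
at most $2A_2$, by (a), the third class, and $w(h+1)\leq2w(h)$.
\item An unfinished run of depth at most $\kappa$ contributes at most
$w(\kappa)\leq A_3$.
\end{enumerate}
The total is at most $2A_1+3A_2+2A_3$. Since $\Lambda\leq M$, the lemma
follows.

\end{document}
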